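\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ld}[1]{L^2_{\delta}H^{#1}}
\newcommand{\Cd}[1]{C_{\delta}H^{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redthm}{Reduction Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of Local Well-posedness for the Bartnik Static Extension Problem near Schwarzschild Spheres}
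\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Ellithy's theorem that Bartnik data close to those of any Schwarzschild sphere have a locally unique static vacuum extension, depending differentiably on the data. We keep the geodesic gauge and the function spaces of the original statement. The elliptic theory is reduced to one application of the Lax--Milgram lemma, and the injectivity of the linearized operator to one monotonicity argument valid for all spherical harmonics. The six obstructions in the Codazzi equation are shown to vanish on the sphere at infinity, with no auxiliary vector field to solve for.
\end{abstract}

\tableofcontents

\section{Introduction}

Bartnik \cite{Bartnik} defined the mass of a compact region by minimizing the ADM mass over its admissible asymptotically flat extensions. A minimizer $\mathfrak g$ is expected, and under suitable hypotheses known \cite{Corvino}, to carry a potential $f$ with
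\begin{equation}\label{static}
\Delta_{\mathfrak g}f=0,\qquad f\Ric_{\mathfrak g}=\operatorname{Hess}_{\mathfrak g}f .
\end{equation}
This leads to a boundary value problem.

\begin{question*}[Bartnik]
Let $\gamma$ be a metric and $\kappa$ a function on $S^2$. Does the exterior $M$ of a ball carry an asymptotically flat solution of \eqref{static}, with $f>0$ and $f\to1$ at infinity, for which $\partial M$ has induced metric $\gamma$ and second fundamental form of trace $\kappa$?
\end{question*}

We call $(\gamma,\kappa)$ the \emph{Bartnik data} and $(\mathfrak g,f)$ a \emph{static vacuum extension}. The normal points towards infinity; in the convention of \cite{Ellithy} the mean curvature is $\kappa/2$. The model is the region $r\ge r_0$ of the Schwarzschild solution of mass $m>0$, where $r_0>2m$:
\[
\mathfrak g_{sc}=f_{sc}^{-2}dr^2+r^2\sigma,\qquad f_{sc}=\sqrt{1-2m/r},\qquad (\gamma_{sc},\kappa_{sc})=\big(r_0^2\sigma,\ 2f_{sc}(r_0)/r_0\big).
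\]
Here $\sigma$ is the unit round metric.

Data near the Euclidean round sphere were treated by Miao \cite{Miao}, under a symmetry assumption, and by Anderson \cite{Anderson}. An and Huang \cite{AH1,AH2}, building on the elliptic formulation of Anderson and Khuri \cite{AK}, reduced local well-posedness near a general solution to the triviality of a kernel, and obtained it for generic $r_0$. They have recently derived this triviality from strict stability of the mass, with an application to exterior regions of Euclidean space \cite{AH3}. Two proofs cover every $r_0>2m$. Ellithy \cite{Ellithy} works in a geodesic gauge throughout. Alexakis, An, Ellithy and Huang \cite{AAEH} compute the kernel in that gauge and then invoke the theory of \cite{AH2}; their result is stated in H\"older spaces and also allows $m\le0$.

\subsubsection*{Summary of Main Results}

We reprove the main theorem of \cite{Ellithy}, for the same data, in the same spaces and with the same weights; see Section~\ref{sec:main}. Three steps of the argument are different.

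\begin{itemize}
\item \emph{The elliptic problem.} We ask for one radial derivative of the source term, in a norm that is weaker by half an angular derivative. Every estimate then follows from one energy identity (Theorem~\ref{thm:elliptic}). This replaces the mode-by-mode estimates and the uniform asymptotics of Legendre functions in \cite{Ellithy}. It also avoids a supremum-norm estimate used there which does not hold as stated (Remark~\ref{rem:sup}).

\item \emph{The obstructions.} At first, the Codazzi equation can be solved only up to a conformal Killing form $\omega$. In \cite{Ellithy}, $\omega$ is tied to an additional unknown vector field on $M$, whose treatment requires a second elliptic system, a Hardy inequality and unique continuation. We observe that $\omega$ is conserved in $r$, and that the geometry of the sphere at infinity forces $|\omega|\le C\epsilon|\omega|$ for solutions $\epsilon$-close to Schwarzschild (Proposition~\ref{prop:vanish}).

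\item \emph{The kernel.} For each spherical harmonic coefficient $a(r)$ of a kernel element, the function $f_{sc}^2a$ moves monotonically away from zero (Proposition~\ref{prop:kernel}). No splitting of the solution, induction on the degree or separate treatment of degree zero is needed.
\end{itemize}

\subsubsection*{Comparison with the Proofs in \cite{Ellithy} and \cite{AAEH}}

The framework is Ellithy's. From \cite{Ellithy} we take the geodesic gauge for the conformal metric, the propagation of the constraints by the Bianchi identity, and the reduction of the linearized system to a scalar nonlocal operator of index zero. The same scalar problem appears in \cite{AAEH}, and the framework is extended to stationary metrics in \cite{Ellithy2}. Solving a modified problem and then showing that the modification vanishes is also the strategy of \cite{AH1,AH2}. One step of our argument at infinity is a perturbative form of the Kazdan--Warner obstruction \cite{KW}.

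We use no result of these papers as an input. In particular we do not need the Fredholm theory and gauge construction of \cite{AK,AH2}, on which \cite{AAEH} rests. Apart from the classical curvature identities and basic functional analysis, we use only the standard facts in Proposition~\ref{prop:facts}.

\section{Preliminaries}

Fix $m>0$, $r_0>2m$ and $\delta\in(-1,-\frac12]$, and let $M=[r_0,\infty)\times S^2$. In the notation of \cite{Ellithy}, $m=m_0$ and $r_0=nm_0$. A prime denotes $\partial_r$. The symbol $d$ is the differential along $S^2$, and $\nabla u=u'dr+du$. Without a subscript, $\Delta$, $\dv$ and the trace of a $2$-tensor refer to $\sigma$.

\subsection{The Conformal Equations}

Put $g=f^2\mathfrak g$ and $u=\log f$. As is well known, \eqref{static} is equivalent to
\begin{equation}\label{conformal}
\Ric_g=2\nabla u\otimes\nabla u,\qquad \Delta_gu=0 .
\end{equation}
With $\rho=\sqrt{r(r-2m)}$, the Schwarzschild solution becomes $g_{sc}=dr^2+\rho^2\sigma$, $u_{sc}=\log f_{sc}$, and
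\begin{equation}\label{rho}
u_{sc}'=m\rho^{-2},\qquad \rho\rho'=r-m,\qquad \rho'^2=1+m^2\rho^{-2},\qquad \rho\rho''=-m^2\rho^{-2}.
\end{equation}
We look for $g$ in the form $dr^2+\rho^2q$, where $q=q(r)$ is a metric on $S^2$. The shape operator of the level sets of $r$ is
\[
S=\rho^{-1}\rho'\,\Id+\rho^{-2}P,\qquad P:=\tfrac12\rho^2q^{-1}q' ,
\]
and the Bartnik data of $\mathfrak g=e^{-2u}g$ are
\begin{equation}\label{data}
\gamma=e^{-2u}\rho^2q\,\big|_{r_0},\qquad \kappa=e^u(\tr S-2u')\big|_{r_0}.
\end{equation}

\subsection{Function Spaces}

Define $t\ge t_0>0$ by $r=m(1+\cosh t)$, and write $D=\partial_t=\rho\,\partial_r$. Then $r$, $\rho$ and $e^t$ are comparable, and $\rho'=\coth t$ is bounded together with its derivatives. Let $H^s$, with norm $\norm{\cdot}_s$, be the Sobolev space of functions or tensors on $S^2$. Let $\Ld{s}$ and $\Cd{s}$ be the spaces of measurable, respectively continuous, $H^s$-valued functions with finite norms
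\[
\Big(\int_{t_0}^\infty\rho^{-2\delta}\norm{w}_s^2\,dt\Big)^{1/2},\qquad \sup_{t\ge t_0}\rho^{-\delta}\norm{w}_s .
\]
All spaces below carry the sum of the norms that appear in their definitions.

\begin{defn}\label{def:E}
The space $\mathcal A^{(2,k+1)}_\delta$ consists of the functions $u$ with $D^ju\in\Ld{k+1-j}\cap\Cd{k+1-j}$ for $j=0,1,2$. The space $\mathcal M^k_\delta$ consists of the metrics $dr^2+\rho^2q$ with
\begin{equation}\label{qspace}
q=q_\infty+h,\qquad q_\infty\in H^k,\qquad h,\,Dh,\,D^2h\in\Ld{k},
\end{equation}
where $q_\infty$ is a metric independent of $r$.
\end{defn}

These are the spaces of \cite{Ellithy}, with equivalent norms. That paper factors out $r^2$ rather than $\rho^2$, which makes no difference because $\rho^2/r^2=1-2m/r$ and $\delta>-1$. We shall construct the solution in slightly smaller spaces.

\begin{defn}
Let $Z^k$ be the space of symmetric tensors $q$ satisfying \eqref{qspace} and $q(r_0)\in H^{k+1}$. Let
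\begin{align*}
W^s&=\{w\in\Ld{s+1/2}:\ Dw\in\Ld{s-1/2}\},\\
Y^s&=\{F\in\Ld{s}\cap\Cd{s}:\ DF\in\Ld{s-1/2}\},\\
X^k&=\{v\in Y^{k+1}:\ Dv\in Y^k,\ D^2v\in Y^{k-1}\}\ \subset\ \mathcal A^{(2,k+1)}_\delta .
\end{align*}
\end{defn}

Note that $u_{sc}\in X^k$. Let $\mathcal H_1=\ker(\Delta+2)$ be the space of spherical harmonics of degree one. The conformal Killing forms of $\sigma$ make up the space $\CK=\{d\phi+*d\psi:\phi,\psi\in\mathcal H_1\}$, and the forms $*d\psi$ are dual to the Killing fields. Let $\Pi$ be the $L^2$-orthogonal projection onto $\CK^\perp$.

\begin{prop}\label{prop:facts}\
\begin{enumerate}[label=\textbf{(\alph*)}]
\item $W^s$ embeds in $Y^s$, and $w\mapsto w(r_0)$ maps $W^s$ onto $H^s$. If $h,Dh\in\Ld{s}$, then $h\in Y^s$.
\item For $s>1$, the space $H^s\oplus Y^s$ is a Banach algebra, and $Y^s$ is an ideal in it.
\item The maps $F\mapsto\rho^{-1}\int_{r_0}^rF\,dr$ and $F\mapsto\int_t^\infty F\,dt$ are bounded on $\Ld{s}$.
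\item The divergence is an isomorphism from the trace-free symmetric tensors in $H^k$ onto $\Pi H^{k-1}$. Every such tensor is the trace-free part of $\cL_V\sigma$ for some vector field $V\in H^{k+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
After multiplication by $\rho^{-\delta}$, part (a) is the trace theorem \cite[Chapter~1, Theorems~3.1 and~3.2]{LM}. Part (b) holds because multiplication by $H^s$ preserves $H^s$ and $H^{s-1/2}$, and $\rho^\delta$ is bounded. After conjugation by $\rho^\delta$, the operators in (c) are dominated by convolution with the integrable functions $Ce^{-(1+\delta)|t|}$ and $Ce^{\delta|t|}$. Part (d) is the Hodge theory of $S^2$ \cite[Section~2.2]{CK}: on trace-free symmetric tensors the divergence is elliptic and injective, and its adjoint is a multiple of the conformal Killing operator.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{mainthm}
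Let $m>0$, $r_0>2m$, $\delta\in(-1,-\frac12]$, and let $k\ge4$ be an integer. There are a connected neighbourhood $\mathcal U$ of $(\gamma_{sc},\kappa_{sc})$ in $H^{k+1}\times H^k$, an open neighbourhood $\mathcal V$ of $(g_{sc},u_{sc})$ in $\mathcal M^k_\delta\times\mathcal A^{(2,k+1)}_\delta$, and a smooth map $\mathbf H:\mathcal U\to\mathcal V$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $(g,u)=\mathbf H(\gamma,\kappa)$, then $(\mathfrak g,f)=(e^{-2u}g,e^u)$ is a $C^2$ solution of \eqref{static} with Bartnik data $(\gamma,\kappa)$. In suitable coordinates, $\mathfrak g_{ij}-\delta_{ij}$ and $f-1$ are $O_2(|x|^\delta)$.
\item No other element of $\mathcal V$ gives a solution of \eqref{static} with these data. Consequently $\mathbf H$ is the only continuous map $\mathcal U\to\mathcal M^k_\delta\times\mathcal A^{(2,k+1)}_\delta$ that solves the problem and sends $(\gamma_{sc},\kappa_{sc})$ to $(g_{sc},u_{sc})$.
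\end{enumerate}
\end{mainthm}

Here $O_2(|x|^\delta)$ means that derivatives of order $j\le2$ are $O(|x|^{\delta-j})$. The theorem in \cite{Ellithy} asserts this for $k\ge5$ with $\mathbf H$ of class $C^1$. Uniqueness there comes from the implicit function theorem, and so has the local meaning spelled out in (ii).

\section{Solvability of an Elliptic BVP in $X^k$}

The linearized problem will involve the operator
\[
Lv=(\rho^2v')'+\Delta v-4m^2\rho^{-2}v=D^2v+\rho'Dv+\Delta v-4m^2\rho^{-2}v .
\]

\begin{thm}\label{thm:elliptic}
For $k\ge1$, the map $v\mapsto(Lv,v(r_0))$ is an isomorphism from $X^k$ onto $Y^{k-1}\times H^{k+1}$.
\end{thm}

\begin{proof}
Since $D\rho=\rho\rho'$ and $D\rho'=-m^2\rho^{-2}$,
\[
\rho^{-\delta}L\rho^{\delta}=D^2+(1+2\delta)\rho'D+\Delta+\delta(1+\delta)\rho'^2-(4+\delta)m^2\rho^{-2}.
\]
For $w\in C_c^\infty((t_0,\infty)\times S^2)$, integration by parts with respect to $dt\,d\mu_\sigma$ gives
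\[
-\int w\,\rho^{-\delta}L(\rho^\delta w)=\int |Dw|^2+|dw|^2+\Big(|\delta|(1+\delta)\rho'^2+\tfrac72m^2\rho^{-2}\Big)w^2 .
\]
As $\rho'\ge1$, this form is coercive on $H^1_0$ of the half-cylinder. The Lax--Milgram lemma, together with the surjectivity of the trace, proves the following statement for $s=\frac12$:
\begin{quote}
$(*)$ Given $G_0\in\Ld{s-3/2}$, $G_1\in\Ld{s-1/2}$ and $\psi\in H^s$, there is a unique $w\in W^s$ with $Lw=G_0+DG_1$ and $w(r_0)=\psi$.
\end{quote}
Because $L$ commutes with the powers of $\Lambda=(1-\Delta)^{1/2}$, statement $(*)$ holds for every $s$.

The map in the theorem is bounded, and it is injective since $X^k\subset W^{1/2}$. To prove that it is onto, let $F\in Y^{k-1}$ and $\varphi\in H^{k+1}$. Set $\Gamma=\Lambda^{-2}F\in Y^{k+1}$ and look for $v$ in the form $w-\Gamma$. The problem $Lv=F$, $v(r_0)=\varphi$ becomes
\[
Lw=D(D\Gamma)+\rho'D\Gamma+(1-4m^2\rho^{-2})\Gamma,\qquad w(r_0)=\varphi+\Gamma(r_0)\in H^{k+1}.
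\]
Since $\Gamma,D\Gamma\in\Ld{k+1/2}$, statement $(*)$ provides a solution $w\in W^{k+1}\subset Y^{k+1}$. Thus $v\in Y^{k+1}$, and in particular $Dv\in\Ld{k+1/2}$. The equation $Lv=F$ can be written as
\[
D^2v=\Lambda^2w-\rho'Dv-(1-4m^2\rho^{-2})v .
\]
The right side lies in $\Ld{k-1/2}$, so $Dv\in W^k\subset Y^k$. The same identity now shows that $D^2v\in Y^{k-1}$. Hence $v\in X^k$.
\end{proof}

\begin{remark}\label{rem:sup}
This remark is not needed for the proof. The condition on $DF$ in the definition of $Y^s$ cannot simply be omitted. Take a smooth $\chi$ with $\chi(x)=\sinh x$ for $x\le1$ and $\chi(x)=e^{-x}$ for $x\ge2$. Take $L^2$-normalized spherical harmonics $\psi_j$ of degree $4^j$, with $\Delta\psi_j=-\mu_j^2\psi_j$, and put
\[
v_n=\sum_{j=1}^n\mu_j^{-k-1}\chi\big(\mu_j(t-t_0)\big)\psi_j .
\]
The functions $(\chi''-\chi)(\mu_j(t-t_0))$ have disjoint supports. Hence $Lv_n$ and $\rho^2\Delta_{g_{sc}}v_n$ are bounded in $\Ld{k-1}\cap\Cd{k-1}$. Yet $v_n(r_0)=0$ and $\norm{Dv_n(r_0)}_k$ grows like $\sqrt n$. So the second isomorphism asserted in \cite[Theorem~3.1]{Ellithy} fails as stated. The phenomenon is familiar from Baillon's theorem on continuous maximal regularity \cite{Baillon}.
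\end{remark}

\section{Reduction of the Problem}

Let $g=dr^2+\rho^2q$. Write $K_q$ for the Gauss curvature of $q$ and $J=d\mu_q/d\mu_\sigma$. Define two evolution operators and two constraints by
\begin{align}
E_1&=D^2u+\rho'Du+\tfrac12\tr(q^{-1}Dq)\,Du+\Delta_qu,\label{E1}\\
E_2&=\tfrac12(\rho^2q')'-\tfrac14Dq\,q^{-1}Dq+2\,du\otimes du+\big((Du)^2-(Du_{sc})^2-|du|_q^2\big)q,\label{E2}\\
\cG&=K_q-\det\big(\rho'\,\Id+\tfrac12q^{-1}Dq\big)+(Du)^2-|du|_q^2,\label{G}\\
\cC&=\dv_qP-d\tr P-2\rho^2u'\,du .\label{C}
\end{align}
Note that $(\rho^2q')'=D^2q+\rho'Dq$. The next statement is a version of the reduction in \cite{Ellithy}.

\begin{redthm}
A pair $(g,u)\in\mathcal M^k_\delta\times\mathcal A^{(2,k+1)}_\delta$, $k\ge4$, solves \eqref{conformal} if and only if $E_1$, $E_2$, $\cG$ and $\cC$ vanish on $M$. If only $E_1=E_2=0$ is assumed, then $g$ and $u$ are $C^2$, and
\begin{equation}\label{propagation}
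(J\cC)'=0,\qquad (J\cG)'=\rho^{-2}\dv\big(q^{-1}J\cC\big).
\end{equation}
\end{redthm}

\begin{proof}
We have $E_1=\rho^2\Delta_gu$. Let $G$ be the Einstein tensor of $g$ and put
\[
T=G-2\nabla u\otimes\nabla u+|\nabla u|_g^2\,g .
\]
The first equation in \eqref{conformal} is equivalent to $T=0$. Denote tangential parts by $\top$. In dimension three, the Riccati, Gauss and Codazzi equations of the foliation read
\begin{gather*}
\rho^2q\,(S'+S^2)=(\tr_qG^\top)q-G^\top,\\
G(\partial_r,\partial_r)=\det S-\rho^{-2}K_q,\qquad G(\partial_r,\cdot)^\top=\dv_qS-d\tr S .
\end{gather*}
Substituting the formula for $S$ and using \eqref{rho}, we obtain
\[
(\tr_qT^\top)q-T^\top=E_2,\qquad T(\partial_r,\partial_r)=-\rho^{-2}\cG,\qquad T(\partial_r,\cdot)^\top=\rho^{-2}\cC .
\]
Taking the trace of the first identity shows that $E_2=0$ if and only if $T^\top=0$. This proves the first claim.

Suppose that $E_1=E_2=0$. By \eqref{E2} and Proposition~\ref{prop:facts},
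\begin{equation}\label{reg}
q-q_\infty,\ Dq,\ D^2q\ \in\ \Cd{k}.
\end{equation}
Since $H^{k-2}\subset C^0$, both $g$ and $u$ are $C^2$. The contracted Bianchi identity, which holds for $C^2$ metrics in the sense of distributions, gives $\dv_gT=-2(\Delta_gu)\nabla u=0$. Let $\xi$ be either $\partial_r$ or a vector field on $S^2$ independent of $r$. Then $\cL_\xi g$ is purely tangential while $T^\top=0$, so
\[
\dv_g\big(T(\xi,\cdot)\big)=\tfrac12\langle T,\cL_\xi g\rangle_g=0 .
\]
The volume form of $g$ is $\rho^2J\,dr\,d\mu_\sigma$. Thus tangential $\xi$ give the first equation in \eqref{propagation}, and $\xi=\partial_r$ gives the second.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Existence of the Modified Solution}

For an integer $k\ge3$ and $(q,u)$ near $(\sigma,u_{sc})$ in $Z^k\times X^k$, define
\begin{align*}
\Phi(q,u)&=\big(E_1,\ E_2,\ \cG|_{r_0},\ \Pi(J\cC)|_{r_0},\ \gamma,\ \kappa\big)\\
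&\in Y^{k-1}\times\Ld{k}\times H^{k-1}\times\Pi H^{k-1}\times H^{k+1}\times H^k,
\end{align*}
with $\gamma$ and $\kappa$ given by \eqref{data}. This map is smooth by Proposition~\ref{prop:facts}(a),(b). Indeed, $q$ and $q^{-1}$ lie in $H^k\oplus Y^k$, and $Dq$, $Du$ and $du$ lie in $Y^k$. The coefficients of $\Delta_q$ lie in $H^{k-1}\oplus Y^{k-1}$, and the second derivatives of $u$ lie in $Y^{k-1}$. At $r_0$, both $q$ and $u$ lie in $H^{k+1}$, and both $q'$ and $u'$ lie in $H^k$.

\begin{prop}\label{prop:iso}
For every $k\ge3$, the derivative $\dot\Phi_{sc}$ of $\Phi$ at $(\sigma,u_{sc})$ is an isomorphism.
\end{prop}

The proof is in Section~\ref{sec:iso}. By the inverse function theorem, $\Phi$ is a diffeomorphism near $(\sigma,u_{sc})$. For $(\gamma,\kappa)$ near $(\gamma_{sc},\kappa_{sc})$ we may therefore set
\begin{equation}\label{H}
(q,u)=\Phi^{-1}(0,0,0,0,\gamma,\kappa),\qquad \mathbf H(\gamma,\kappa)=(dr^2+\rho^2q,\ u).
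\end{equation}
The map $\mathbf H$ is smooth into $\mathcal M^k_\delta\times\mathcal A^{(2,k+1)}_\delta$. We call $(q,u)$ a \emph{modified solution}, since the Codazzi constraint has been imposed only after projection by $\Pi$.

\subsection{The Vanishing of the Obstruction}

\begin{prop}\label{prop:vanish}
Let $k\ge4$, and let $(q,u)$ be a modified solution within distance $\epsilon$ of $(\sigma,u_{sc})$ in $Z^k\times X^k$. If $\epsilon$ is small enough, then $\cG=0$ and $\cC=0$ on $M$, and $q_\infty=N^*\sigma$ for a $C^3$ diffeomorphism $N$ of $S^2$.
\end{prop}

\begin{proof}
Implied constants depend only on $m$, $r_0$, $\delta$ and $k$. By \eqref{propagation}, the form $\omega=J\cC$ is independent of $r$. Since $\Pi\omega=0$,
\[
\omega=d\phi+*d\psi,\qquad \phi,\psi\in\mathcal H_1 .
\]
We write $|\cdot|$ for the $L^2$ norm on the finite-dimensional spaces $\mathcal H_1$ and $\CK$.

\medskip\noindent\textbf{Step 1: A round metric near $q_\infty$.}
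For a small vector field $V$ on $S^2\subset\R^3$, let $N_V(x)=(x+V(x))/|x+V(x)|$. The map
\[
(V,w)\longmapsto N_V^*\sigma+w\sigma
\]
is smooth from a neighbourhood of zero in $H^{k+1}\times(H^k\cap\mathcal H_1^\perp)$ to the symmetric tensors in $H^k$. Its derivative at zero is $(V,w)\mapsto\cL_V\sigma+w\sigma$. This is onto, by Proposition~\ref{prop:facts}(d) and because $\cL_{\operatorname{grad}y}\sigma=-2y\sigma$ for $y\in\mathcal H_1$. Applying the inverse function theorem on a complement of its kernel, we can write
\[
q_\infty=N^*\sigma+w\sigma,\qquad N=N_V,\qquad w\perp\mathcal H_1,\qquad \norm{V}_{k+1}+\norm{w}_k=O(\epsilon).
\]
As $H^{k+1}\subset C^3$, the map $N$ is a $C^3$ diffeomorphism, and $N^*\sigma$ has curvature $1$. Set $\theta=\norm{w}_k+|\omega|$. We shall show that $\theta=O(\epsilon\theta)$.

\medskip\noindent\textbf{Step 2: The Gauss constraint controls $w$ and $\phi$.}
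The map $q\mapsto K_q$ is smooth from $H^k$ to $H^{k-2}$. Its derivative $\dot K$ at $\sigma$ satisfies
\begin{equation}\label{Kdot}
\dot K(w\sigma)=-\tfrac12(\Delta+2)w .
\end{equation}
The mean value inequality on the segment from $N^*\sigma$ to $q_\infty$ therefore gives
\[
K_{q_\infty}-1=-\tfrac12(\Delta+2)w+O(\epsilon\norm{w}_k)\quad\text{in }H^{k-2}.
\]
On the other hand, $\cG(r_0)=0$, and \eqref{G} shows that $\cG\to K_{q_\infty}-1$ as $r\to\infty$. We integrate the second equation in \eqref{propagation} over $[r_0,\infty)$, and use $\dv\omega=-2\phi$ and $\sup_r\norm{q-\sigma}_k=O(\epsilon)$. With $I=\int_{r_0}^\infty\rho^{-2}dr>0$, this yields
\[
K_{q_\infty}-1=-2I\phi+O(\epsilon|\omega|)\quad\text{in }H^{k-2}.
\]
Hence $\frac12(\Delta+2)w-2I\phi=O(\epsilon\theta)$ in $H^{k-2}$. The two terms on the left lie in $\mathcal H_1^\perp$ and $\mathcal H_1$ respectively, and $\Delta+2$ is invertible on $\mathcal H_1^\perp$. Thus
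\begin{equation}\label{first}
\norm{w}_k+|\phi|=O(\epsilon\theta).
\end{equation}

\medskip\noindent\textbf{Step 3: The Codazzi constraint controls $\psi$.}
Let $\xi_0$ be the Killing field of $\sigma$ dual to $*d\psi$, and let $\xi=N^*\xi_0$. Then $\xi$ is a Killing field of $N^*\sigma$, and $\norm{\xi-\xi_0}_{C^1}=O(\epsilon|\psi|)$. For every $r$, integration by parts in \eqref{C} gives
\begin{equation}\label{flux}
\int_{S^2}\omega(\xi)\,d\mu_\sigma=-\frac12\int_{S^2}\big\langle P-(\tr P)\Id,\ \cL_\xi q\big\rangle_q\,d\mu_q-2\int_{S^2}\rho\,Du\;\xi(u)\,d\mu_q .
\end{equation}
Since $\delta\le-\frac12$, we have $dr=\rho\,dt\le C\rho^{-2\delta}dt$. So a product of two elements of $\Ld{k}$ lies in $L^1(dr;H^k)$. This has two consequences.

First, the last term of \eqref{flux} is integrable in $t$, so it tends to zero along some sequence $r_j\to\infty$. Second, the equation $E_2=0$ expresses $(\rho^2q')'$ as a sum of such products with bounded coefficients. Each product has a factor $Dq$, $du$ or $D(u-u_{sc})$, of norm $O(\epsilon)$. Integrating from $r_0$, we get $\sup_r\norm{P}_k=O(\epsilon)$.

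As $r\to\infty$, the tensor $\cL_\xi q$ converges uniformly to $\cL_\xi q_\infty=\cL_\xi(w\sigma)$, which is $O(|\psi|\norm{w}_k)$. The left side of \eqref{flux} equals $2|\psi|^2+O(\epsilon|\psi||\omega|)$. Letting $r=r_j\to\infty$, we conclude that $|\psi|=O(\epsilon\theta)$.

\medskip
Together with \eqref{first}, this gives $\theta=O(\epsilon\theta)$, so $\theta=0$ for small $\epsilon$. Hence $q_\infty=N^*\sigma$ and $\cC=0$. Finally $\cG=0$, by \eqref{propagation} and $\cG(r_0)=0$.
\end{proof}

\subsection{Existence and Uniqueness of the Extension}

\begin{proof}[Proof of the Main Theorem, given Proposition~\ref{prop:iso}]
(i) Define $\mathbf H$ by \eqref{H} on a small ball $\mathcal U$. By Proposition~\ref{prop:vanish} and the Reduction Theorem, $(g,u)=\mathbf H(\gamma,\kappa)$ is a $C^2$ solution of \eqref{conformal}. It has the prescribed data by construction. In the coordinates $x=rN(y)$, $y\in S^2$, the metric $dr^2+r^2q_\infty$ is Euclidean. The asserted decay then follows from \eqref{reg} and $u\in\mathcal A_\delta^{(2,k+1)}$.

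(ii) Let $(g,u)$ solve \eqref{conformal} and lie within distance $\epsilon$ of $(g_{sc},u_{sc})$ in $\mathcal M^k_\delta\times\mathcal A^{(2,k+1)}_\delta$. Put $v=u-u_{sc}$. Directly from the definitions, the norms of $q-\sigma$ in $Z^{k-1}$, of $v$ in $Y^k$ and of $Dv$ in $Y^{k-1}$ are $O(\epsilon)$. The equation $E_1=0$ reads
\[
D^2v=-\rho'Dv-\tfrac12\tr(q^{-1}Dq)\,Du-\Delta_qv ,
\]
so $D^2v$ is $O(\epsilon)$ in $Y^{k-2}$ by Proposition~\ref{prop:facts}(b). Thus $(q,u)$ lies within $O(\epsilon)$ of $(\sigma,u_{sc})$ in $Z^{k-1}\times X^{k-1}$.

By Proposition~\ref{prop:iso} for $k-1$, the map $\Phi$ is injective near that point. By the Reduction Theorem, $\Phi(q,u)=(0,0,0,0,\gamma,\kappa)$, where $(\gamma,\kappa)$ are the data of $(g,u)$. Hence in a small open ball $\mathcal V$ a solution is determined by its data. We shrink $\mathcal U$ so that $\mathbf H(\mathcal U)\subset\mathcal V$.

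Finally, consider another continuous solution map that agrees with $\mathbf H$ at $(\gamma_{sc},\kappa_{sc})$. The set where the two maps agree is nonempty and closed, and it is open by what we have just proved. It is therefore all of $\mathcal U$.
\end{proof}

\subsection{Proof that $\dot\Phi_{sc}$ is an Isomorphism}\label{sec:iso}

Let $(\eta,v)\in Z^k\times X^k$ be a variation of $(q,u)$. Put $p=\frac12\rho^2\eta'$ and $\tau=\tr p$, and let $\hat p$ be the trace-free part of $p$. We linearize \eqref{E1}--\eqref{C} and \eqref{data}, and multiply the last two components by nonzero constants. The equation $\dot\Phi_{sc}(\eta,v)=(F_1,\dots,F_6)$ becomes
\begin{align}
(\rho^2v')'+\Delta v+m\rho^{-2}\tau&=F_1&&\text{on }M,\label{l1}\\
p'+2mv'\sigma&=F_2&&\text{on }M,\label{l2}\\
\dot K(\eta)-(r_0-m)\rho^{-2}\tau+2mv'&=F_3&&\text{at }r_0,\label{l3}\\
\Pi\big(\dv\hat p-\tfrac12d\tau-2m\,dv\big)&=F_4&&\text{at }r_0,\label{l4}\\
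\eta-2v\sigma&=F_5&&\text{at }r_0,\label{l5}\\
\tau-2\rho^2v'+2(r_0-2m)v&=F_6&&\text{at }r_0.\label{l6}
\end{align}
We must show that this system has exactly one solution for every right side in the target of $\Phi$.

\medskip\noindent\textbf{Step 1: Eliminating $\eta$.}
Fix $v\in X^k$. Equations \eqref{l6}, \eqref{l4} and \eqref{l5} determine, in turn, $\tau(r_0)\in H^k$, $\hat p(r_0)\in H^k$ and $\eta(r_0)\in H^{k+1}$; for the second we use Proposition~\ref{prop:facts}(d). Then \eqref{l2} determines $\eta$, and $p'\in\Ld{k}$. By Proposition~\ref{prop:facts}(c), the tensors
\[
D\eta=2\rho^{-1}\Big(p(r_0)+\int_{r_0}^rp'\,dr\Big),\qquad D^2\eta=2p'-\rho'D\eta,\qquad \eta-\eta_\infty=-\int_t^\infty D\eta\,dt
\]
lie in $\Ld{k}$. So for each $v$ there is exactly one $\eta\in Z^k$ satisfying \eqref{l2} and \eqref{l4}--\eqref{l6}.

It remains to express \eqref{l1} and \eqref{l3} in terms of $v$. Put
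\[
c(v)=\big[2\rho^2v'-2(r_0-4m)v\big]_{r_0}\in H^k .
\]
The trace of \eqref{l2}, with the initial value \eqref{l6}, gives $\tau=c(v)-4mv+F_6+\int_{r_0}^r\tr F_2\,dr$. We substitute this into \eqref{l1}, and we substitute \eqref{l5}, \eqref{l6} and \eqref{Kdot} into \eqref{l3}. The two equations become $\mathcal Pv=(F,b)$, where
\[
\mathcal Pv=\Big(Lv+m\rho^{-2}c(v),\ \ \big[r_0\Delta v+2\rho^2v'+2mv\big]_{r_0}\Big)
\]
and
\[
F=F_1-m\rho^{-2}\Big(F_6+\int_{r_0}^r\tr F_2\,dr\Big),\qquad b=r_0\big(\dot K(F_5)-F_3\big)-\frac{r_0-m}{r_0-2m}F_6 .
\]
Here $b\in H^{k-1}$, and $F\in Y^{k-1}$ by Proposition~\ref{prop:facts}(a),(c). It therefore suffices to show that $\mathcal P:X^k\to Y^{k-1}\times H^{k-1}$ is an isomorphism.

\medskip\noindent\textbf{Step 2: Solving for $v$.}
By Theorem~\ref{thm:elliptic}, the operator $v\mapsto\big(Lv,\ r_0(\Delta-1)v(r_0)\big)$ is an isomorphism between these spaces. Its difference from $\mathcal P$ is a bounded linear function of $(v(r_0),v'(r_0))\in H^{k-1}\times H^{k-1}$. These boundary values are controlled in $H^k\times H^k$, so the difference is compact by Rellich's theorem on $S^2$. Thus $\mathcal P$ is Fredholm of index zero, and the next proposition completes the proof of Proposition~\ref{prop:iso}.

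\begin{prop}\label{prop:kernel}
If $v\in X^k$ and $\mathcal Pv=0$, then $v=0$.
\end{prop}

\begin{proof}
Let $a(r)$ be the coefficient of $v$ along a real spherical harmonic, with eigenvalue $\lambda\ge0$ for $-\Delta$. Let $c$ be the corresponding coefficient of $c(v)$. Then $a\to0$ at infinity, and
\begin{gather*}
(\rho^2a')'=\lambda a+\rho^{-2}(4m^2a-mc),\\
2\rho^2a'=(\lambda r_0-2m)a\quad\text{and}\quad c=2\rho^2a'-2(r_0-4m)a\quad\text{at }r_0 .
\end{gather*}
If $a(r_0)=0$, then $a'(r_0)=c=0$, and so $a\equiv0$. Otherwise we normalize $a(r_0)=1$ and put $z=\rho^2a'+2ma$. In terms of $z$, the equations read
\begin{gather*}
(f_{sc}^2a)'=r^{-2}z,\qquad z'=\lambda a+m\rho^{-2}(2z-c),\\
z(r_0)=\tfrac12\lambda r_0+m>0,\qquad 2z(r_0)-c=2(r_0-2m)>0 .
\end{gather*}
Let $[r_0,r_1)$ be the maximal interval on which $a>0$ and $2z>c$. On this interval $z$ increases. Hence $z>0$, and $f_{sc}^2a$ increases as well. It follows that
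\[
2z-c\ge2(r_0-2m),\qquad a\ge f_{sc}^2a\ge1-2m/r_0\qquad\text{on }[r_0,r_1).
\]
These lower bounds force $r_1=\infty$, and the second then contradicts $a\to0$. So every coefficient of $v$ vanishes.
\end{proof}

\end{document}
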